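\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\Tbar}{\overline{T}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\D}{\mathcal{D}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem*{rem}{Remark}
\numberwithin{thm}{subsection}
\numberwithin{equation}{section}

\begin{document}

\title[Partial compactifications of $M_{g,n}$]{The cohomological dimension of partial compactifications of $M_{g,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mondello bounded from above the homotopical and cohomological dimensions of four families of moduli spaces of stable curves: irreducible curves, curves with at most $k$ rational components, curves of compact type, and curves with rational tails. We prove that, with a suitable level structure, each of these bounds is attained in rational cohomology for all values of the parameters. Consequently, the numbers of strata in the affine stratification conjecture of Roth and Vakil cannot be lowered.

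For the first two families the level structure is unnecessary outside a finite set of cases. The coarse spaces $M^{irr}_{g,n}$ and $M^{\leq k}_{g,n}$ then have nonzero rational cohomology in degrees $4g-3+n$ and $4g-4+n+k$. The proof pairs cocycles defined by lengths of short geodesics with cells of real curves.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Harer \cite{H} gives the virtual cohomological dimension of the moduli space $M_{g,n}$ of smooth pointed curves. It equals $4g-4+n$ for $g,n>0$, and $4g-5$ for $n=0$. The same question can be asked about the spaces which lie between $M_{g,n}$ and its Deligne-Mumford compactification $\Mbar_{g,n}$. Mondello \cite{M} obtained the following upper bounds, valid for every finite level structure:
\begin{itemize}
\item $4g-3+n$ for the space $M^{irr}_{g,n}$ of irreducible stable curves;
\item $4g-4+n+k$ for the space $M^{\leq k}_{g,n}$ of stable curves with at most $k$ rational components;
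\item $5g-6+2n$ for the space $M^{ct}_{g,n}$ of curves of compact type;
\item $4g-5+2n$ for the space $M^{rt}_{g,n}$ of curves with rational tails, $g>0$.
\end{itemize}
The last three numbers are predicted by a conjecture of Roth and Vakil \cite{RV}, which extends a conjecture of Looijenga for $M_{g,n}$. It asserts that these spaces can be stratified by $g+k$, $2g-2+n$ and $g-1+n$ affine varieties, respectively.

Harer's bound is sharp because the mapping class group is a virtual duality group. This argument is not available for the spaces above. Most of them are not aspherical, and $M^{irr}_{g,n}$ and $M^{\leq k}_{g,n}$ are usually simply connected (see the appendix of \cite{M}). The paper \cite{M} gives no lower bounds for them.

We prove that all four bounds are attained in the rational cohomology of a finite level cover (Theorems \ref{level}, \ref{ct} and \ref{rt}). It follows that no affine stratification has fewer strata than Roth and Vakil predict, and we obtain corresponding lower bounds for the coherent cohomological dimension (Corollary \ref{affine}). We do not prove that the conjectured stratifications exist. The closest earlier result is that of Fullarton and Putman \cite{FP}, who showed that level covers of $M_g$ have rational cohomology in degree $4g-5$. The case of rational tails is an immediate consequence of their theorem, and we include it for completeness.

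For $M^{irr}_{g,n}$ and $M^{\leq k}_{g,n}$ we prove more. For all but finitely many values of the parameters, the bound is attained in the rational cohomology of the coarse moduli space itself (Theorem \ref{coarse}). For $n>0$ this determines the homotopical dimension of these spaces. The space $M_g$ behaves differently, since $H^{4g-5}(M_g;\Q)=0$ by the results of Church, Farb and Putman \cite{CFP} and of Morita, Sakasai and Suzuki \cite{MSS}.

Our tools are compactly supported cocycles built from lengths of short geodesics, and properly mapped cells of real curves. Short geodesics were used to produce cohomology of $M_g$ by Chan, Galatius and Payne \cite{CGP}, and our classes for $k=0$ extend their genus one classes from \cite{CGP2}. In genus zero the cells are the associahedra which tile the real moduli space (see \cite{D}).

\section{Partial compactifications and their level covers.}

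\subsection{The moduli spaces.}
Fix $g,n\geq 0$ with $2g-2+n>0$, and let $\Sigma$ be an oriented surface of genus $g$ with punctures $p_1,\ldots,p_n$. A {\em curve} on $\Sigma$ is an isotopy class of essential, non-peripheral, unoriented simple closed curves. A {\em multicurve} is a set of pairwise disjoint curves. Put
\[ N=3g-3+n, \qquad v=2g-2+n. \]
The dual graph of a pants decomposition of $\Sigma$ is trivalent, with $N$ edges and $v$ vertices. All homology and cohomology groups have rational coefficients unless stated otherwise.

We write $\Mbar=\Mbar_{g,n}$ for the coarse moduli space over $\C$, and we omit the indices $g,n$ when possible. Pinching a multicurve $\nu$ defines a stratum of $\Mbar$. A component of a stable curve is {\em rational} if its geometric genus is zero. Throughout, $0\leq k\leq v$, and $k>0$ if $g=0$.

\begin{defn}
For $k\geq 1$, let $M^{[k]}\subset\Mbar$ be the locus of curves with at most $k$ irreducible components. Let $M^{[0]}$ be the locus of irreducible curves of positive geometric genus.
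\end{defn}

These are open unions of strata. We have $M^{[k]}\subset M^{\leq k}$ and $M^{[1]}=M^{irr}$.

\subsection{Level structures.}
Let $\Mod$ be the pure mapping class group of $\Sigma$, and let $\Tbar$ be the augmented Teichm\"uller space. The hyperbolic length of a curve $\gamma$ is a continuous function $\ell_\gamma:\Tbar\to[0,\infty]$. It vanishes where $\gamma$ is pinched.

For a subgroup $\Gamma\subset\Mod$ of finite index, $\Mbar^\Gamma=\Tbar/\Gamma$ is a normal projective variety of dimension $N$ with quotient singularities, finite over $\Mbar$ (see \cite{HV}). For an open set $U\subset\Mbar$ we denote by $U^\Gamma$ its preimage. Poincar\'e duality gives
\begin{equation}\label{PD}
H^{2N-d}(U^\Gamma)\cong H^d_c(U^\Gamma)^*\cong H_d^{BM}(U^\Gamma).
\end{equation}

\begin{lem}\label{sep}
Let $\D$ be a finite set of curves. There is a normal subgroup $\Gamma_0\subset\Mod$ of finite index with the following property. If two distinct curves are disjoint, or both belong to $\D$, then they lie in different $\Gamma_0$-orbits.
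\end{lem}

{\it Proof:} There are finitely many $\Mod$-orbits of pairs of disjoint curves. Since $\Gamma_0$ will be normal, it suffices to treat a finite list of pairs $(\gamma,\gamma')$. Free groups and surface groups are conjugacy separable \cite{S}. Hence $\pi_1(\Sigma)$ has a finite quotient $H$ by a characteristic subgroup in which $\gamma$ is not conjugate to $\gamma'^{\pm1}$ for any pair on the list. Take for $\Gamma_0$ the kernel of $\Mod\to\operatorname{Out}(H)$. \qed

\subsection{The upper bound.}
The bounds listed in the Introduction follow from Harer's theorem and from the next statement.

\begin{thm}[Mondello \cite{M}]\label{upper}
Let $U\subset\Mbar$ be an open union of strata, different from $M_g$ if $n=0$. Suppose that the curves in $U$ have at most $k$ rational components. Then for every $\Gamma$ of finite index,
\[ H^q(U^\Gamma)=0\qquad\text{for } q>4g-4+n+k. \]
If $n>0$, then $U^\Gamma$ has the homotopy type of a CW complex of dimension at most $4g-4+n+k$.
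\end{thm}

\section{Cocycles of short geodesics and cells of real curves.}

Fix $\varepsilon>0$ such that on every complete hyperbolic surface distinct simple closed geodesics of length at most $\varepsilon$ are disjoint. We refer to \cite{B} for this and the other standard facts of hyperbolic geometry used below.

\subsection{The cocycle of a block system.}

\begin{defn}
A {\em block system} $B=(B_1,\ldots,B_d)$ is an ordered partition of a multicurve $\tau$ into nonempty subsets. Let $U$ be an open union of strata. We say that $B$ is {\em supported in} $U$ if $U$ contains the stratum of every multicurve $\nu$ such that $\nu\cup\tau$ is a multicurve and no block $B_i$ is contained in $\nu$.
\end{defn}

\begin{lem}\label{forest}
Suppose that in the dual graph of every pants decomposition containing $\tau$, every choice of one curve from each block gives a forest. Then $B$ is supported in $M^{[v-d]}$.
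\end{lem}

{\it Proof:} Let $\nu$ be as in the definition. Complete $\nu\cup\tau$ to a pants decomposition with dual graph $G$. The dual graph of $\nu$ is obtained from $G$ by contracting the edges outside $\nu$. These edges include one from each block, hence a forest with $d$ edges. Therefore at most $v-d$ vertices remain. \qed

\vskip 0.2cm

Let $I=(\varepsilon/2,\varepsilon)$. For a block system $B$ supported in $U$ put
\[ f_i=\max_{\gamma\in B_i}\ell_\gamma,\qquad f=(f_1,\ldots,f_d),\qquad V=f^{-1}(I^d)\subset\Tbar. \]
Let $\Gamma_0$ be a subgroup of finite index under which distinct disjoint curves are inequivalent. Denote by $W$ the image of $V$ in $\Mbar^{\Gamma_0}$.

\begin{lem}
The set $W$ is open in $U^{\Gamma_0}$, and $f$ descends to a proper map $W\to I^d$.
\end{lem}

{\it Proof:} At a point of $V$ all curves of $\tau$ are shorter than $\varepsilon$, and no block is entirely pinched. Hence $W\subset U^{\Gamma_0}$. The set $W$ is open because $V$ is open.

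Suppose that $\phi\in\Gamma_0$ and that $\phi V$ meets $V$. For $\gamma\in\tau$, the curves $\gamma$ and $\phi\gamma$ are short on the same surface. They are therefore equal or disjoint, and so they are equal. Thus $\phi$ preserves $V$ and $f$, and $f$ descends to $W$.

Let $K\subset I^d$ be compact. By Bers' theorem, on each surface of $f^{-1}(K)$ the multicurve $\tau$ extends to a pants decomposition of uniformly bounded length. The subgroup of $\Gamma_0$ fixing each curve of $\tau$ has finitely many orbits on pants decompositions containing $\tau$. It also contains a power of the Dehn twist about each curve of such a decomposition. Fenchel-Nielsen coordinates now show that the image of $f^{-1}(K)$ in $W$ is compact. \qed

\begin{defn}
The class $c_B\in H^d_c(U^{\Gamma_0})$ is the extension by zero of the pullback under $f$ of the generator of $H^d_c(I^d)$.
\end{defn}

\subsection{Polygons and crowns.}
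Let $\Pi$ be one of the following hyperbolic surfaces with geodesic boundary:
\begin{itemize}
\item an ideal {\em polygon} with $m=2g+n$ vertices;
\item for $g\geq1$, a {\em crown} with $m=2g-2+n$ vertices. This is an annulus in which one boundary component is a closed geodesic and the other is a chain of $m$ sides meeting at ideal vertices.
\end{itemize}
Label $n$ vertices by $p_1,\ldots,p_n$, and group the others in pairs. We record these data as a cyclic word, in which the letter $E$ stands for a pair of consecutive vertices.

The double of $\Pi$ is a sphere or a torus with $m$ punctures. Joining the two punctures of each pair by a tube, we obtain $\Sigma$. Let $\alpha$ be the multicurve formed by the cores of the tubes. It has $g$ curves for a polygon and $g-1$ curves for a crown.

\begin{defn}
A {\em mirror curve} is a curve obtained by doubling a simple arc of $\Pi$, or the closed boundary geodesic of a crown. We denote by $\D$ the union of $\alpha$ and the set of mirror curves.
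\end{defn}

The set $\D$ is finite. Indeed, an arc either cuts off a disc containing an interval of at least two vertices, or it is {\em radial}, that is, it joins a side of a crown to the closed boundary. There is one radial arc for each side. A mirror curve separates $\Sigma$ exactly when it cuts off an interval which splits no pair. The mirror curve which cuts off a letter $E$ bounds a one-holed torus. We call it a {\em stem}.

Choose a maximal system of disjoint arcs, and let $Q$ be the set of their doubles. Then $P=\alpha\cup Q$ is a pants decomposition. For a polygon, $|Q|=v-1$, and $Q$ is the set of internal edges of a planar trivalent tree whose leaves are the vertices of $\Pi$. For a crown, $|Q|=v$.

The arcs cut $\Pi$ into right-angled hexagons in which each of three alternate sides is an arc or is collapsed to an ideal vertex. The lengths of the arcs can therefore be prescribed freely, and they determine $\Pi$. We also allow length zero, which means that the doubled curve is pinched.

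\begin{defn}
Let $F$ be any subset of $Q$ if $\Pi$ is a polygon, and let $F=Q$ if $\Pi$ is a crown. The {\em cell} $C_F\subset\Tbar$ consists of the doubles of $\Pi$ on which exactly the curves of $P\setminus F$ are pinched.
\end{defn}

The functions $\ell_\gamma$, $\gamma\in F$, identify $C_F$ with $(0,\infty)^F$.

\begin{lem}\label{cell}
Let $k=v-|F|$.
\begin{enumerate}
\item A curve of length at most $\varepsilon$ at a point of $C_F$ belongs to $\D$.
\item The cell $C_F$ maps to $M^{[k]}$, and the map $C_F\to M^{\leq k}$ is proper.
\end{enumerate}
\end{lem}

{\it Proof:} (1) The pinched curves belong to $\D$. Let $\gamma$ be a simple closed geodesic of length at most $\varepsilon$. The interior of a polygon or a crown contains no closed geodesic, so $\gamma$ meets the fixed locus of the reflection of the double. Then $\gamma$ meets its mirror image, and hence coincides with it. So $\gamma$ either lies in the fixed locus or is the double of a simple arc.

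(2) For a polygon, the curves in $C_F$ have $1+|Q\setminus F|=k$ components, all rational. For a crown, they are irreducible of geometric genus one, and $k=0$. In both cases every further degeneration increases the number of rational components. Thus the stratum containing the image of $C_F$ is closed in $M^{\leq k}$, and it suffices to check that $C_F$ maps properly to this stratum.

For a polygon, $C_F$ is a product of connected components of real loci $M_{0,j}(\R)$, and these are closed in $M_{0,j}$. For a crown, $C_F$ is the family of tori $\C/(\Z+it\Z)$, $t>0$, with marked points $0=x_1<\cdots<x_m<1$. This family maps properly to $M_{1,m}$. \qed

\subsection{The non-vanishing criterion.}

\begin{prop}\label{crit}
Let $C_F$ be a cell, $d=|F|$ and $k=v-d$. Let $B=(B_1,\ldots,B_d)$ be a block system supported in $M^{[k]}$, such that $\tau\subset P$ and each block contains exactly one curve of $F$. Suppose that a subgroup $\Gamma\subset\Mod$ of finite index satisfies the following condition.
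\begin{itemize}
\item[($*$)] If $\phi\in\Gamma$, $\phi\tau\subset\D$, and no block $\phi B_i$ is contained in $\alpha$, then $\phi$ fixes each curve of $\tau$.
\end{itemize}
Then $H^{4g-4+n+k}(U^\Gamma)\neq0$ for every open union of strata $U$ with $M^{[k]}\subset U\subset M^{\leq k}$.
\end{prop}

{\it Proof:} Let $\Gamma_0$ be the intersection of $\Gamma$ with a subgroup given by Lemma \ref{sep}. Consider
\[ c=\sum_{\phi\in\Gamma/\Gamma_0}\phi_*c_B\ \in\ H^d_c(U^{\Gamma_0})^{\Gamma/\Gamma_0}=H^d_c(U^\Gamma). \]
By Lemma \ref{cell}, the map $j:C_F\to U^{\Gamma_0}$ is proper. We compute $j^*c\in H_c^d(C_F)\cong\Q$.

Let $\Gamma_\tau\subset\Gamma$ be the subgroup fixing each curve of $\tau$. Suppose that $\phi\in\Gamma$ and that $\phi V$ meets $C_F$. Then $\phi\tau\subset\D$ by Lemma \ref{cell}. No block $\phi B_i$ lies in $\alpha$, because $\alpha$ is pinched on $C_F$. By ($*$), $\phi\in\Gamma_\tau$.

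It follows that $j^*\phi_*c_B=0$ for $\phi\notin\Gamma_0\Gamma_\tau$, and that $j^{-1}(W)=C_F\cap V$. For $\phi\in\Gamma_0\Gamma_\tau$ we have $\phi_*c_B=c_B$. On $C_F$ the function $f_i$ is the length of the unique curve in $B_i\cap F$. So $f$ maps $C_F\cap V$ homeomorphically onto $I^d$, and $j^*c_B$ is a generator. Hence
\[ j^*c=[\Gamma_0\Gamma_\tau:\Gamma_0]\;j^*c_B\neq0. \]
Since $2N-d=4g-4+n+k$, the claim follows from (\ref{PD}). \qed

\section{The top cohomology of $M^{irr}$ and $M^{\leq k}$.}

For $k=v$ we have $M^{[k]}=\Mbar$ and $4g-4+n+k=2N$, so the non-vanishing statements below are trivial. In the proofs we assume that $k<v$.

\subsection{Two block systems.}

\begin{exm}\label{ex1}{\rm
Let $k\geq1$. Take a polygon whose word consists of $p_1,\ldots,p_n$ and $g$ letters $E$. Choose a planar tree in which the two leaves of each letter $E$ are attached to a common vertex. Then every curve of $Q$ separates $\Sigma$. Let $\tau=F$ be any set of $v-k$ curves of $Q$, and let the blocks be singletons. Separating curves are bridges of the dual graph, so this system is supported in $M^{[k]}$ by Lemma \ref{forest}.}
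\end{exm}

\begin{exm}\label{ex0}{\rm
Let $k=0$. Take the crown with the word $p_1\cdots p_nE^{g-1}$. Let $Q$ consist of the $g-1$ stems and of the $g-1+n$ radial curves lying between consecutive letters. Let $\tau=F=Q$, and let the blocks be singletons. The complement of $\tau$ consists of pairs of pants and $g-1$ one-holed tori. A multicurve in this complement has at most $g-1$ curves and does not disconnect $\Sigma$. So the system is supported in $M^{[0]}$.}
\end{exm}

\subsection{Level covers.}

\begin{thm}\label{level}
For all $g,n,k$ there is a subgroup $\Gamma\subset\Mod$ of finite index such that
\[ H^{4g-4+n+k}(U^\Gamma)\neq0 \]
for every open union of strata $U$ with $M^{[k]}\subset U\subset M^{\leq k}$. In particular, the bounds of Theorem \ref{upper} for $M^{irr}$ and $M^{\leq k}$ are sharp.
\end{thm}

{\it Proof:} Use Example \ref{ex1} or Example \ref{ex0}. By Lemma \ref{sep}, choose $\Gamma$ so that the curves of $\D$ lie in different orbits. Since $\tau\subset\D$, condition ($*$) holds, and Proposition \ref{crit} applies. \qed

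\subsection{The coarse moduli spaces.}

\begin{thm}\label{coarse}
Suppose that $n\geq2$ and $(g,n,k)\neq(1,2,0)$, or that $g\geq518$. Then
\[ H^{4g-4+n+k}(U)\neq0 \]
for every open union of strata $U$ with $M^{[k]}\subset U\subset M^{\leq k}$. Thus $4g-4+n+k$ is the top degree of the rational cohomology of $U$, and for $n>0$ it is the homotopical dimension of $U$. This applies to $U=M^{\leq k}$ and, with $k=1$, to $U=M^{irr}$.
\end{thm}

{\it Proof:} By Theorem \ref{upper} and Proposition \ref{crit}, it suffices to find a cell and a block system for which ($*$) holds with $\Gamma=\Mod$. There are three cases.

\underline{$n\geq2$, $k\geq1$}. \\
In Example \ref{ex1} take the word
\[ p_1\,E^g\,p_3\cdots p_n\,p_2. \]
Let the tree be a path from $p_1$ to $p_2$ with the other letters attached in this order. The set $Q$ consists of $g+n-3$ internal edges of the path and $g$ stems. List the edges of the path first, and let $\tau$ consist of the first $v-k$ curves of the list.

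Suppose that $\phi\tau\subset\D$. The curves of $\phi\tau$ are separating, so they are mirror curves. The vertices $p_1$ and $p_2$ are adjacent in the cyclic word. Hence a mirror curve which separates $p_1$ from $p_2$ in $\Sigma$ cuts off an initial segment of the displayed word. This segment is determined by the genus and the punctures on the side of $p_1$. So $\phi$ fixes every edge of the path which lies in $\tau$.

If $\tau$ contains a stem, then it contains all the edges of the path, and $\phi$ preserves each of the subsurfaces into which they cut $\Sigma$. Each of these contains at most one mirror curve bounding a one-holed torus. So $\phi$ also fixes the stems in $\tau$.

\underline{$n\geq2$, $k=0$}. \\
Use Example \ref{ex0}. By assumption, $g-1+n\geq3$. Let $\phi$ be as in ($*$). Then $\phi\tau$ consists of mirror curves. The $g-1$ curves of $\alpha$ lie in the complement of $\phi\tau$, so there is one in each one-holed torus of this complement. Hence $\phi$ permutes the stems.

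The other $g-1+n$ curves of $\phi\tau$ are disjoint nonseparating curves on the double of the crown. The closed boundary geodesic meets every radial curve, so they are all radial. Exactly $g-1+n$ radial curves are disjoint from the stems, and therefore $\phi\tau=\tau$.

The dual graph of $\tau$ contains a cycle of length $g-1+n\geq3$. The automorphism induced by $\phi$ fixes the two adjacent vertices carrying $p_1$ and $p_2$. It is therefore the identity.

\underline{$n\leq1$, $g\geq518$}. \\
Here the punctures do not remove the symmetries of the examples above. A suitable cell and block system are constructed in the Appendix (Lemmas \ref{supp} and \ref{rigid}). \qed

\begin{exm}{\rm
For $(g,n)=(1,2)$, the complement of $M^{irr}$ in $\Mbar$ has two connected components. One is the divisor of curves with a rational tail. The other is the point given by two rational curves meeting twice. So $H^1_c(M^{irr}_{1,2})\neq0$ and $H^3(M^{irr}_{1,2})\neq0$, as the theorem states.}
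\end{exm}

\begin{rem}{\rm
Some exceptions are necessary, since $M^{\leq0}_{1,1}=M_{1,1}$ and $M^{\leq0}_{1,2}=M_{1,2}$ are rationally acyclic. The number $518$ comes from a crude choice in the Appendix. We have not determined which of the finitely many remaining triples with $n\leq1$ are true exceptions. Theorem \ref{level} applies to all of them.}
\end{rem}

\section{Compact type, rational tails and affine stratifications.}

In Sections 5.1 and 5.2, $\Gamma$ is the kernel of $\Mod\to\operatorname{Sp}_{2g}(\F_3)$. The corresponding cover is unramified over the moduli stack of curves of compact type. So the next two theorems also give the virtual cohomological dimensions of the orbifolds, in the sense of \cite{M}.

\subsection{Curves of compact type.}

\begin{thm}\label{ct}
For all $g,n$ we have $H^{5g-6+2n}((M^{ct})^\Gamma)\neq0$.
\end{thm}

{\it Proof:} By (\ref{PD}), we need a nonzero class in $H_g^{BM}((M^{ct})^\Gamma)$. For $g=0$ the space is compact. Let $g\geq1$. The Jacobian defines a proper map from $(M^{ct})^\Gamma$ to the moduli space $A$ of principally polarized abelian varieties of dimension $g$ with level $3$ structure.

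Attach the elliptic curves $\C/(\Z+it_j\Z)$, $1\leq j\leq g$, to a fixed rational curve with $g+n$ marked points. If $g+n=2$, contract the rational curve. This family lifts to a map $(0,\infty)^g\to(M^{ct})^\Gamma$. For a suitable lift, the composition with the Jacobian is given by the period matrices $\operatorname{diag}(it_1,\ldots,it_g)$. The composition is proper, so the lift is proper. It suffices to show that this diagonal flat has a nonzero class in $H_g^{BM}(A)$.

This is the usual argument with modular symbols (see \cite{BS}, \cite{AR}). Let $\overline A$ be the Borel-Serre compactification, so that $H_g^{BM}(A)=H_g(\overline A,\partial\overline A)$. The boundary of the universal cover of $\overline A$ has an equivariant homotopy equivalence to the Tits building of $\operatorname{Sp}_{2g}(\Q)$. The closure of the diagonal flat is a ball, and its boundary maps to the fundamental class of the standard apartment.

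Reduction of isotropic flags modulo $3$ is invariant under the congruence subgroup of level $3$. It therefore induces a map from $\partial\overline A$ to the building of $\operatorname{Sp}_{2g}(\F_3)$. The boundary of our class maps to the fundamental class of an apartment of this building. This is a nonzero reduced cycle of top dimension $g-1$, so it is nonzero in homology. \qed

\subsection{Curves with rational tails.}

\begin{thm}\label{rt}
For $g\geq1$ we have $H^{4g-5+2n}((M^{rt})^\Gamma)\neq0$.
\end{thm}

{\it Proof:} Let $g\geq2$. Then $(M^{rt})^\Gamma$ is a fiber bundle over the level $3$ cover of $M_g$. Its fibers are compact connected complex manifolds of dimension $n$. The base has cohomological dimension $4g-5$ by \cite{H}. By the Leray spectral sequence, the group in question is isomorphic to $H^{4g-5}$ of the base, which is nonzero by \cite{FP}. For $g=1$, use the fibration over the modular curve of level $3$. Its fibers have complex dimension $n-1$, and the base is a sphere with four punctures. \qed

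\subsection{The number of affine strata.}
An {\em affine stratification} of a variety $X$ with $s$ strata is a decomposition $X=S_1\sqcup\cdots\sqcup S_s$ into locally closed affine subvarieties such that $\overline{S}_j=S_1\cup\cdots\cup S_j$. If it exists, then
\begin{equation}\label{van}
H^q(X)=0\qquad\text{for } q>\dim X+s-1
\end{equation}
(see \cite{RV} and \cite{M}, Proposition 0.2).

\begin{cor}\label{affine}
Let $U$ and $s(U)$ be given by the following table.
\[ \begin{array}{c|c|c|c|c}
U & M^{\leq k}_{g,n} & M^{irr}_{g,n} & M^{ct}_{g,n} & M^{rt}_{g,n} \\ \hline
s(U) & g+k & g+1 & 2g-2+n & g-1+n
\end{array} \]
Every affine stratification of $U$ has at least $s(U)$ strata. Moreover, $H^j(U,\mathcal F)\neq0$ for some coherent sheaf $\mathcal F$ and some $j\geq s(U)-1$. In particular, $U$ is not covered by fewer than $s(U)$ affine open sets.
\end{cor}

{\it Proof:} By Theorems \ref{level}, \ref{ct} and \ref{rt}, there is a subgroup $\Gamma$ with $H^{N+s(U)-1}(U^\Gamma)\neq0$. The map $U^\Gamma\to U$ is finite and open, so an affine stratification of $U$ pulls back to one of $U^\Gamma$. The first claim now follows from (\ref{van}).

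For the second claim we use the de Rham argument which \cite{FP} applies to $M_g$. The variety $U^\Gamma$ is \'etale locally the quotient of a smooth variety by a finite group. Taking invariants in Grothendieck's comparison theorem \cite{G} gives a spectral sequence
\[ H^j(U^\Gamma,\Omega^{[p]})\ \Longrightarrow\ H^{p+j}(U^\Gamma;\C), \]
where $\Omega^{[p]}$ is the coherent sheaf of reflexive algebraic $p$-forms. Since $p\leq N$, some term with $j\geq s(U)-1$ is nonzero. Take for $\mathcal F$ the direct image of this $\Omega^{[p]}$ on $U$. \qed

\section{Appendix}

We complete the proof of Theorem \ref{coarse} for $n\leq1$ and $g\geq518$.

\subsection{The cell and the blocks.}
Let $t=g-6$ if $k\geq1$, and $t=g-7$ if $k=0$. Then $t\geq511$. Denote by $x_i,y_i,z_i$, $i=1,2,3$, the nine numbers
\[ 1,\ 2,\ 4,\ \ldots,\ 128,\ t-255 \]
in any order. Their sum is $t$, and different subsets of them have different sums. Define the words
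\[ X_i=w_i\,u_i'\,w_i'\,u_i,\qquad W_i=E^{y_i+z_i}\,X_i\,E^{x_i}, \]
where $u_i$ is paired with $u_i'$ and $w_i$ with $w_i'$. We denote the corresponding curves of $\alpha$ by $u_i$ and $w_i$. Take the cyclic word $W_1W_2W_3$, followed by $p_1$ if $n=1$. Place it on a polygon if $k\geq1$, and on a crown if $k=0$.

Let $r_i$ be the mirror curve which cuts off $W_i$. Regarding $r_i$ as an additional leaf, we get the cyclic word
\begin{equation}\label{word}
u_i\ E^{x_i}\ r_i\ E^{y_i+z_i}\ w_i\ u_i'\ w_i'.
\end{equation}
We choose a planar tree on these leaves as follows. Start with the tree on $u_i,w_i,u_i',w_i'$ whose middle edge separates $u_i,w_i'$ from $w_i,u_i'$. The path from $u_i$ to $w_i$ has three edges. Attach the letters of $E^{x_i}$ to the first edge, those of $r_iE^{y_i}$ to the second, and those of $E^{z_i}$ to the third. Each letter $E$ is attached by its stem.

After gluing the pairs, we obtain a subdivided theta graph $\Theta_i$. Its three strands carry the words
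\begin{equation}\label{strands}
E^{x_i},\qquad r_iE^{y_i},\qquad E^{z_i}.
\end{equation}
These words are distinct, and the second is not a palindrome. So $\Theta_i$ with its attached letters has no nontrivial automorphism.

Let $Q$ consist of the internal edges of these three trees, the curves $r_i$, and the following curves. For a polygon with $n=1$, add the curve which cuts off $W_1W_2$. For a crown, add the $3+n$ radial curves disjoint from $r_1,r_2,r_3$.

Let $\tau$ be the union of $Q$ and the six curves $u_i,w_i$. Its complement consists of pairs of pants and $t$ one-holed tori. Choose a curve $m_i$ on the second strand of $\Theta_i$. Partition $\tau$ into the three blocks $\{u_i,w_i,m_i\}$ and singletons. Each block contains exactly one curve of $Q$.

For $k=0,1$ put $F=Q$. For $2\leq k<v$, merge $k$ of the $v-1$ blocks into one, and let $F$ consist of one curve of $Q$ from each resulting block. In all cases $|F|=v-k$.

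\begin{lem}\label{supp}
This block system is supported in $M^{[k]}$.
\end{lem}

{\it Proof:} Let $k\geq1$. A cycle formed by edges of $\tau$ is the union of two strands of some $\Theta_i$. It contains two of the curves $u_i,w_i,m_i$, and these belong to the same block. So Lemma \ref{forest} applies.

Let $k=0$, and let $\nu$ be a multicurve as in the definition of support. It consists of at most one curve in each one-holed torus and at most two curves from each block $\{u_i,w_i,m_i\}$. Hence $\nu$ does not disconnect $\Sigma$, and $|\nu|\leq t+6=g-1$. \qed

\subsection{Verification of condition ($*$).}

\begin{lem}\label{rigid}
This block system satisfies {\rm ($*$)} with $\Gamma=\Mod$.
\end{lem}

{\it Proof:} Let $\phi$ be as in ($*$). We recover the curves of $\phi\tau$ in four steps.

\underline{The stems}. \\
On a polygon, a mirror curve bounding a one-holed torus cuts off a pair of adjacent vertices. The only such pairs are the letters $E$. So $\phi$ permutes the stems.

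On a crown, at most six curves of $\alpha$ belong to $\phi\tau$, because $\alpha$ contains no block $\phi B_i$. The others lie in the $t$ one-holed tori of the complement of $\phi\tau$. Since $|\alpha|=t+6$, each of these tori contains a curve of $\alpha$. Its boundary then cuts off a letter $E$, and again $\phi$ permutes the stems.

In both cases the curves $u_i,w_i$ lie outside the tori and do not cross $\phi\tau$. Hence they belong to $\phi\tau$.

\underline{The theta graphs}. \\
Each $\phi\Theta_j$ contains exactly two of the six curves $u_i,w_i$. For a polygon, this holds because the edges outside $\alpha$ form a spanning tree. For a crown, it follows from the count in the previous step.

The pairs $(u_i,u_i')$ and $(w_i,w_i')$ alternate in the cyclic word. So no separating mirror curve has $u_i$ and $w_i$ on different sides, and these two curves lie on the same graph $\phi\Theta_{s(i)}$. This defines a permutation $s$ of $\{1,2,3\}$. The curve $\phi r_{s(i)}$ cuts off an interval of the form $E^{b_i}X_iE^{a_i}$, and every letter $E$ lies in one of these three intervals.

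\underline{The strands}. \\
Inside such an interval, the mirror curves of $\phi\tau$ form a planar tree on the cyclic word
\[ u_i\ E^{a_i}\ r\ E^{b_i}\ w_i\ u_i'\ w_i',\qquad r=\phi r_{s(i)}. \]
By planarity, $r$ and all the letters $E$ are attached to the path from $u_i$ to $w_i$, in the displayed order. All three strands of $\phi\Theta_{s(i)}$ carry letters, so this path runs along the three strands in turn. Therefore $E^{a_i}rE^{b_i}$ is a concatenation of the three words (\ref{strands}) of index $s(i)$, in some order and with possible reversals. In particular, the numbers $x_{s(i)},y_{s(i)},z_{s(i)}$ are divided into two groups with sums $a_i$ and $b_i$.

Counting the letters $E$ between $X_1$ and $X_2$, and between $X_2$ and $X_3$, we get
\[ a_1+b_2=x_1+y_2+z_2,\qquad a_2+b_3=x_2+y_3+z_3. \]
Different subsets of the nine numbers have different sums. So $\{s(1),s(2)\}=\{1,2\}$ and $\{s(2),s(3)\}=\{2,3\}$, and $s$ is the identity. The same two equations then give $a_i=x_i$ and $b_i=y_i+z_i$ for all $i$.

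Thus $\phi r_i=r_i$, and the concatenation is $E^{x_i}\cdot r_iE^{y_i}\cdot E^{z_i}$. The planar tree is therefore the one chosen on the word (\ref{word}). Since $\Theta_i$ with its letters has no nontrivial automorphism, $\phi$ fixes each of its edges and each of the attached stems.

\underline{The remaining curves}. \\
For a polygon with $n=1$, the remaining curve is the only mirror curve disjoint from the $r_i$ which separates $r_1,r_2$ from $r_3,p_1$. So it is fixed by $\phi$.

For a crown, the remaining $3+n$ curves of $\phi\tau$ are disjoint and nonseparating on the double of the crown. As in Section 4.3, they are the radial curves disjoint from $r_1,r_2,r_3$. They form a cycle of length at least three in the dual graph. Since $\phi$ fixes every vertex of this cycle, it fixes every edge. \qed

\end{document}
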